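\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Tangent polyhedra and singular Yamabe metrics]
{Tangent polyhedra and the boundary behavior of singular Yamabe metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider complete conformal metrics of constant negative scalar curvature on a Lipschitz domain bounded by finitely many $C^{1,\alpha}$ hypersurfaces in a Riemannian manifold. We prove that the conformal factor at a point agrees with the Euclidean solution in a tangent polyhedron up to a relative error $O(d^\alpha)$, where $d$ is the distance to the boundary. The exponent is optimal, and nothing is assumed about the number of faces or the way they meet. This improves a theorem of Shen and Wang, in which the faces are $C^2$, their normals are linearly independent, and the error is the distance to the corner. The proof rests on a stability theorem for perturbations of an arbitrary Lipschitz epigraph.
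\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

Let $\Omega$ be a domain in a manifold of dimension $n\ge3$ with a Riemannian metric $g$ of scalar curvature $S_g$. Throughout the paper,
\[
m=\frac{n-2}{2},\qquad q=\frac{n+2}{n-2},\qquad c_n=\frac{n(n-2)}4 .
\]
The singular Yamabe problem asks for a complete metric $u^{4/(n-2)}g$ on $\Omega$ with scalar curvature $-n(n-1)$. It leads to
\begin{equation}\label{eq-Y}
\Delta_gu-\frac{n-2}{4(n-1)}S_gu=c_nu^q\quad\text{in }\Omega,\qquad u=+\infty\quad\text{on }\partial\Omega .
\end{equation}
For smooth bounded domains this was solved by Loewner and Nirenberg \cite{LN} and by Aviles and McOwen \cite{AM}. If $d$ is the distance to $\partial\Omega$ and $H$ is the mean curvature, then
\begin{equation}\label{eq-smooth}
u=d^{-m}\Big[1+\frac{n-2}{4(n-1)}Hd+O(d^2)\Big].
\end{equation}
The leading term goes back to \cite{LN}. Full expansions are due to Mazzeo \cite{Ma} and to Andersson, Chru\'sciel and Friedrich \cite{ACF}. For Euclidean $C^{1,\alpha}$ domains, $|d^mu-1|\le Cd^\alpha$; see \cite[Theorem 3.1]{HS}.

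At a singular boundary point, say the origin, the usual model is the Euclidean solution $u_{V_0}$ in the tangent cone $V_0$. Let $\Omega$ be Lipschitz and bounded near $0$ by $k\le n$ hypersurfaces whose normals at $0$ are linearly independent. Then
\begin{equation}\label{eq-SW}
\Big|\frac{u(x)}{u_{V_0}(T_gx)}-1\Big|\le Cd_g(x,0),
\end{equation}
where $T_gx$ has the same signed distances to the tangent planes at $0$ as $x$ has to the hypersurfaces. Han and Shen \cite{HS} proved \eqref{eq-SW} for the flat metric and $C^{1,1}$ faces, and discussed more general Euclidean domains in their last section. Shen and Wang \cite[Theorem 1.2]{SW} proved it for arbitrary $g$ and $C^2$ faces. For domains which a sufficiently regular diffeomorphism $T$ maps onto a cone, Shen, Wang and Xie \cite{SWX} found the next term, of the form $c_1(Tx/|Tx|)|Tx|$. In exact Euclidean cones, expansions of every order were obtained by Jiang \cite{Ji} and by Han, Jiang and Shen \cite{HJS}.

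The estimate \eqref{eq-SW} leaves two questions. First, its error is the distance to the corner, whereas the error in the smooth case is the distance to the boundary, which can be much smaller. Second, a piecewise smooth domain need not be diffeomorphic to its tangent cone. An example is $\{x_4>\max(|x_1|+x_3^2,|x_2|)\}\subset\R^4$: its four faces have only the origin in common, while those of its tangent cone share a line. We settle both questions by letting the model depend on the point. Our setting is the following.

\begin{assumption}\label{ass}
The metric $g$ is smooth in $B_2\subset\R^n$, with $g_{ij}(0)=\delta_{ij}$, and $\Omega\cap B_1=\{x\in B_1: x_n>f(x')\}$ for a Lipschitz function $f$ with $f(0)=0$. The positive function $u\in C^2(\Omega\cap B_1)$ satisfies the equation in \eqref{eq-Y} and tends to $+\infty$ on $\partial\Omega\cap B_1$.
\end{assumption}

\begin{definition}\label{def-pw}
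Let $0<\alpha\le1$. We call $\Omega$ \emph{piecewise $C^{1,\alpha}$} if $f(x')\in\{f_1(x'),\dots,f_k(x')\}$ for $|x'|<1$, where $f_i(0)=0$ and $\|f_i\|_{C^{1,\alpha}}\le M$. In $B_1$, let $S_i$ be the graph of $f_i$ and let $\Omega_i=\{x_n>f_i(x')\}$. A \emph{pattern} is a nonempty family $\cI$ of nonempty subsets of $\{1,\dots,k\}$. We say that $\Omega$ \emph{has pattern $\cI$} if $\Omega\cap B_1=\bigcup_{I\in\cI}\bigcap_{i\in I}\Omega_i$.
\end{definition}

The radius $1$ is a normalization, obtained by dilating $x$ and $g$. The description by graphs is that of \cite[Section 2]{SW}, but here $k$ is arbitrary and the $S_i$ may even be tangent to each other.

An \emph{$M$-epigraph}, or Lipschitz epigraph, in a Euclidean space is a set which in some orthonormal coordinates equals $\{x_n>h(x')\}$, where $h$ is $M$-Lipschitz on $\R^{n-1}$. In such a set $D$ the flat problem \eqref{eq-Y} has a unique positive solution $u_D$; see Proposition \ref{prop-U}.

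For $x$ near $0$, let $d_i(x)$ be the signed $g$-distance to $S_i$, positive in $\Omega_i$. Choose any shortest geodesic from $S_i$ to $x$. Let $\nu_i(x)$ be the parallel transport along it of the unit normal of $S_i$ pointing into $\Omega_i$. We identify the tangent space at $x$ with the Euclidean space $(\R^n,g_x)$. The \emph{tangent polyhedron} at $x$ with pattern $\cI$ is the subset of this space given by
\begin{equation}\label{eq-P}
P_x=\bigcup_{I\in\cI}\bigcap_{i\in I}\{\ell_i>0\},\qquad \ell_i(\xi)=d_i(x)+g_x(\nu_i(x),\xi).
\end{equation}
We can now state the main result.

\begin{theorem}\label{thm-main}
Under Assumption \ref{ass}, let $\Omega$ be piecewise $C^{1,\alpha}$, $0<\alpha\le1$. There are positive constants $r$ and $C$, depending only on $n$, $g$, $M$, $\alpha$ and $k$, with the following property. For each $x\in\Omega\cap B_r$ there is a pattern $\cI_x$ for which $P_x$ is a Lipschitz epigraph containing $0$ and
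\begin{equation}\label{eq-main}
\Big|\frac{u(x)}{u_{P_x}(0)}-1\Big|\le C\,d_g(x,\partial\Omega)^\alpha .
\end{equation}
If $\Omega$ has pattern $\cI$, one can take $\cI_x=\cI$ for all $x$, and then $r$ and $C$ do not depend on $k$.
\end{theorem}

In general $\cI_x$ is given by \eqref{eq-Ix} below. The constants do not deteriorate when faces become tangent, and the exponent is optimal for every $\alpha$; see Remark \ref{rmk-sharp}. Freezing the normals and the metric at the origin gives back \eqref{eq-SW}, under weaker hypotheses.

\begin{corollary}\label{cor-frozen}
In Theorem \ref{thm-main}, let $P_x^0\subset(\R^n,g_0)$ be defined like $P_x$, with $d_i(x)+\nu_i(0)\cdot\xi$ in place of $\ell_i(\xi)$. Then, for $x\in\Omega$ near $0$,
\[
\Big|\frac{u(x)}{u_{P_x^0}(0)}-1\Big|\le C\,d_g(x,0)^\alpha .
\]
If $\nu_1(0),\dots,\nu_k(0)$ are linearly independent, then $\Omega$ has a pattern near $0$, and for this pattern $u_{P_x^0}(0)=u_{V_0}(T_gx)$.
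\end{corollary}

When the corner can be straightened, we also obtain a counterpart of the second term in \eqref{eq-smooth}.

\begin{theorem}\label{thm-second}
Under Assumption \ref{ass}, let $T$ be a $C^{2,\alpha}$ diffeomorphism of a ball $B_{r_0}$ onto its image, $0<\alpha\le1$. Suppose that $T(\Omega\cap B_{r_0})=V\cap T(B_{r_0})$ for a Lipschitz epigraph $V$, for instance a cone. Set $D_x=DT(x)^{-1}(V-Tx)\subset(\R^n,g_x)$. Then there are $\gamma\in(1,1+\alpha]$ and $C$ such that, for $x\in\Omega$ near $0$,
\[
\Big|\frac{u(x)}{u_{D_x}(0)}-1-\Psi_x(0)\Big|\le C\,d_g(x,\partial\Omega)^\gamma,\qquad |\Psi_x(0)|\le C\,d_g(x,\partial\Omega).
\]
Here $\Psi_x$ is the solution of the linear problem \eqref{eq-Psi}, which does not involve $u$. If $n\ge6$ or $V$ is convex, one can take $\gamma=1+\alpha$.
\end{theorem}

For $C^{2,\alpha}$ faces with independent normals and $T=T_g$, we have $D_x=P_x$, and $\Psi_x(0)$ is linear in the Hessians of the $d_i$; see Remark \ref{rmk-Psi}. The existence of a first order term at the vertex is due to \cite{SWX}. The point of Theorem \ref{thm-second} is that the term and the remainder are both controlled by the distance to the boundary. For nonconvex $V$ and $n\le5$ we do not claim that $\gamma$ is optimal.

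Theorem \ref{thm-main} follows from a stability theorem in which no faces appear. Let $L=a_{ij}\partial_{ij}+b_i\partial_i+c$, where $a=(a_{ij})$ is symmetric and positive definite. No regularity of the coefficients is required. For $s>0$ define the function
\[
[L]_s=|a-\mathrm{Id}|+s|b|+s^2|c|,
\]
with the operator norm on matrices.

\begin{theorem}\label{thm-stab}
There are constants $\mu>\max\{1,\frac{n-2}2\}$, $\eps_0>0$ and $C$, depending only on $n$ and $M$, with the following property. Let $D$ be an $M$-epigraph, $d=\dist(\cdot,\partial D)$, $p\in D$ and $R\ge d(p)$. Let $\Omega\subset\R^n$ be any open set. Let $u$ be a positive $C^2$ solution of $Lu=c_nu^q$ in $\Omega\cap B_R(p)$ which tends to $+\infty$ on $\partial\Omega\cap B_R(p)$. With $\sup\emptyset=0$, set
\begin{gather*}
\beta(s)=\sup_{\Omega\cap B_s(p)}[L]_s+\frac1s\sup_{(\Omega\triangle D)\cap B_s(p)}d,\\
\eps=\Big(\frac{d(p)}R\Big)^\mu+\sup_{d(p)\le s\le R}\Big(\frac{d(p)}s\Big)^\mu\beta(s).
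\end{gather*}
If $\eps\le\eps_0$, then $p\in\Omega$ and $|u(p)/u_D(p)-1|\le C\eps$.
\end{theorem}

Thus a perturbation at distance $s$ from $p$ is felt at $p$ with a weight $(d(p)/s)^\mu$, and $\mu>1$ however large the Lipschitz constant is.

Let us indicate the method. The barriers of \cite{SW} combine powers of $|x|$ with the first eigenfunction of the singular spherical operator studied in \cite{Ji,HJS}. They work because an exponent $\mu_1$ determined by the first eigenvalue exceeds $1$. For $n=3$, this is deduced in \cite{SW} from the flat case of \eqref{eq-SW}. We borrow this form of barrier. However, ours is centered at an interior point of a domain without homogeneity, so there is no eigenfunction to use. Instead we start from the positive solution $-\partial_nu_D$ of the linearized equation and build a supersolution which decays slightly faster. The symmetry of the Green operator turns this extra decay into superlinear growth. The boundary is then moved by a variable vertical translation, which needs no map from $\Omega$ onto $D$. Constant translations are a standard device in uniqueness proofs; see \cite{MV,HS}.

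For positive scalar curvature, approximation by a model solution near an isolated singularity was proved in \cite{CGS} and refined in \cite{KMPS}. The singular set is then a point, and one model suffices. Here the singular set is the whole boundary, and the model has to follow the angles between the faces as they vary.

Section \ref{sec-pre} compares a piecewise $C^{1,\alpha}$ domain with its tangent polyhedra. Section \ref{sec-exist} collects basic facts on solutions in epigraphs, and Section \ref{sec-lin} constructs supersolutions of the linearized equation. Theorems \ref{thm-stab} and \ref{thm-second} are proved in Section \ref{sec-pert}, and Theorem \ref{thm-main} in Section \ref{sec-main}. Apart from existence in smooth bounded domains \cite{LN}, the analysis uses only standard linear elliptic theory \cite{GT}.

\section{Preliminaries}\label{sec-pre}

We begin with an elementary observation. Let $\ell$ be an $A$-Lipschitz function on a Euclidean space. Suppose that $\ell(\xi+te)\ge\ell(\xi)+c_0t$ for a unit vector $e$, a constant $c_0>0$, and all $\xi$ and $t\ge0$. Then $P=\{\ell>0\}$ is an $(A/c_0)$-epigraph in the direction $e$, and
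\begin{equation}\label{eq-level}
|\ell|/A\le\dist(\cdot,\partial P)\le|\ell|/c_0 .
\end{equation}
In particular, invertible affine maps preserve Lipschitz epigraphs, with control of the constant.

In the rest of this section $\Omega$ is piecewise $C^{1,\alpha}$. Constants depend only on $n$, $g$, $M$ and $\alpha$ unless stated otherwise. We work so close to $0$ that lengths and distances for $g$ and for the Euclidean metric agree within a factor $2$. Given $x$, let $z_i\in S_i$ be the initial point of the geodesic chosen in the introduction. Let $F_i(y)$ be the positive multiple of $y_n-f_i(y')$ whose differential has $g$-length $1$ at $z_i$. The symbol $\nabla$ denotes the Euclidean gradient.

\begin{lemma}\label{lem-face}
There are positive constants $r_1$, $c_0$ and $C_1$ such that, for $|x|,|\xi|\le r_1$ and each $i$:
\begin{itemize}
\item[(a)] $\partial_n\ell_i\ge c_0$, $|\nabla\ell_i|\le2$ and $|\nabla\ell_i-\nu_i(0)|\le C_1|x|^\alpha$;
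\item[(b)] if $|\ell_i(\xi)|>C_1|\xi|^{1+\alpha}$, then $F_i(x+\xi)\,\ell_i(\xi)>0$;
\item[(c)] if $x+\xi\in S_i$, then $|\nabla F_i(x+\xi)-\nabla\ell_i|\le C_1|\xi|^\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t=|d_i(x)|$. Since $0\in S_i$, we have $t\le2|x|$. A shortest geodesic is orthogonal to $S_i$, so $x=\exp_{z_i}(d_i(x)N)$ with $N=\nabla_gF_i(z_i)$. Hence
\[
x-z_i=d_i(x)N+O(t^2),\qquad \nu_i(x)=N+O(t),\qquad\nabla\ell_i=\nabla F_i(z_i)+O(t).
\]
This gives (a). As $\nabla F_i(z_i)\cdot N=1$, it also gives $F_i(x)=d_i(x)+O(t^{1+\alpha})$. Therefore
\[
|\nabla F_i(x+\xi)-\nabla\ell_i|\le C(t+|\xi|)^\alpha,\qquad |F_i(x+\xi)-\ell_i(\xi)|\le C(t+|\xi|)^{1+\alpha}.
\]
If $t\le2|\xi|$, then (b) and (c) follow. If $t>2|\xi|$, the segment from $x$ to $x+\xi$ misses $S_i$, and both $F_i(x+\xi)$ and $\ell_i(\xi)$ have the sign of $d_i(x)$.
\end{proof}

For a pattern $\cI$ we write $\ell=\max_{I\in\cI}\min_{i\in I}\ell_i$, so that $P_x=\{\ell>0\}$. The function $\ell$ is $2$-Lipschitz and increases at a rate at least $c_0$ in the direction $e_n$. The next result is an approximate version of the max-min representation of piecewise affine functions, for which see \cite{Ov}.

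\begin{prop}\label{prop-poly}
There are positive constants $r_2$ and $C_2$, depending also on $k$, such that each $x\in\Omega\cap B_{r_1}$ has a pattern $\cI_x$ for which
\begin{equation}\label{eq-sandwich}
\begin{aligned}
\ell(\xi)>C_2|\xi|^{1+\alpha}\ &\Longrightarrow\ x+\xi\in\Omega,\\
\ell(\xi)<-C_2|\xi|^{1+\alpha}\ &\Longrightarrow\ x+\xi\notin\Omega,
\end{aligned}
\end{equation}
whenever $0<|\xi|\le r_2$. If $\Omega$ has pattern $\cI$, one can take $\cI_x=\cI$, $r_2=r_1$ and $C_2=C_1$.
\end{prop}

\begin{proof}
The last assertion is immediate from Lemma \ref{lem-face}(b). In general, call $\xi$ \emph{good} if $|\xi|\le r_1$ and $|\ell_i(\xi)|>3C_1|\xi|^{1+\alpha}$ for every $i$. Put $I(\xi)=\{i:\ell_i(\xi)>0\}$ and
\begin{equation}\label{eq-Ix}
\cI_x=\{I(\xi):\ \xi\text{ is good and }x+\xi\in\Omega\}.
\end{equation}

\emph{Step 1.} Let $\xi^0,\xi^1$ be good, with $I(\xi^0)\subset I(\xi^1)$ and $x+\xi^0\in\Omega$. We claim that $x+\xi^1\in\Omega$.

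Set $y(t)=x+(1-t)\xi^0+t\xi^1$ for $0\le t\le1$, and $s=\max\{|\xi^0|,|\xi^1|\}$. If $\ell_i$ has the same sign at $\xi^0$ and $\xi^1$, this segment misses $S_i$, by Lemma \ref{lem-face}(b) and the convexity of $|\xi|^{1+\alpha}$. For any other $i$ we have $\ell_i(\xi^1)-\ell_i(\xi^0)>3C_1s^{1+\alpha}$. So Lemma \ref{lem-face}(c) shows, for every $i$, that
\begin{equation}\label{eq-cross}
\frac{d}{dt}F_i(y(t))>3C_1s^{1+\alpha}-2s\,C_1s^\alpha\ge0\qquad\text{whenever }y(t)\in S_i .
\end{equation}
Suppose the segment leaves $\Omega$, for the first time at $t_0>0$. There are an index $i$ and times $t_j\uparrow t_0$ with $f(y'(t_j))=f_i(y'(t_j))$. Then $F_i(y(t_j))>0=F_i(y(t_0))$, contrary to \eqref{eq-cross}.

\emph{Step 2.} Let $C_3=25kC_1/c_0$, and choose $r_2\le r_1/2$ with $C_3r_2^\alpha\le1$. For $0<|\xi|\le r_2$ put $\tau=C_3|\xi|^{1+\alpha}\le|\xi|$. If $|t|\le\tau$ and $\xi+te_n$ is not good, then $|\ell_i(\xi+te_n)|\le12C_1|\xi|^{1+\alpha}$ for some $i$. Such $t$ form a set of measure at most $24kC_1|\xi|^{1+\alpha}/c_0<\tau$. Hence there are good points $\xi^\pm=\xi\pm t_\pm e_n$ with $0\le t_\pm\le\tau$.

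Taking $\xi=r_2e_n$ shows that $\cI_x$ is nonempty. Its members are nonempty because $\Omega\cap B_1\subset\bigcup_i\Omega_i$. So $\cI_x$ is a pattern. By Step 1, a good point lies in $P_x$ exactly when it lies in $\Omega-x$. If $\ell(\xi)>2\tau$, then $\xi^-\in P_x$, so $x+\xi^-\in\Omega$, and hence $x+\xi\in\Omega$. If $\ell(\xi)<-2\tau$, then $x+\xi^+\notin\Omega$, and hence $x+\xi\notin\Omega$. Take $C_2=2C_3$.
\end{proof}

The domains of \cite{HS,SW} with independent normals always have a pattern. A description of this kind appears in \cite{HS}; we include a proof.

\begin{lemma}\label{lem-indep}
If $\nu_1(0),\dots,\nu_k(0)$ are linearly independent, then $\Omega$ has a pattern $\cI$ in a smaller ball, and $V_0=\bigcup_{I\in\cI}\bigcap_{i\in I}\{\nu_i(0)\cdot\xi>0\}$.
\end{lemma}

\begin{proof}
Complete the functions $t_i=x_n-f_i(x')$ to a coordinate system near $0$. In a small coordinate cube, let $O_I$ be the set where $t_i>0$ for $i\in I$ and $t_i<0$ for the other $i\le k$. It is connected and misses $\partial\Omega$. Put $\cI=\{I:O_I\subset\Omega\}$. If $j\notin I$, a short upward segment through the wall between $O_I$ and $O_{I\cup\{j\}}$ passes from the first set to the second. So $\cI$ is closed under enlarging its members. It follows that, near $0$, the sets $\Omega$ and $\bigcup_{I\in\cI}\bigcap_{i\in I}\Omega_i$ agree off the nowhere dense set $\bigcup_iS_i$. Both are strict epigraphs of continuous functions vanishing at $0$, so they agree near $0$. Dilating gives the formula for $V_0$.
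\end{proof}

\section{Existence and uniqueness in Lipschitz epigraphs}\label{sec-exist}

\subsection{Comparison and rough bounds}
A positive $C^2$ function $\varphi$ is called a subsolution if $L\varphi\ge c_n\varphi^q$, and a supersolution if $L\varphi\le c_n\varphi^q$. The two lemmas below are standard in nature. They need no sign condition on $c$.

\begin{lemma}\label{lem-comp}
Let $u_1$ be a subsolution and $u_2$ a supersolution in a bounded open set $O$. If $\limsup u_1/u_2\le1$ at every point of $\partial O$, then $u_1\le u_2$.
\end{lemma}

\begin{proof}
Otherwise $u_1/u_2$ has an interior maximum $\lambda>1$. There $u_1-\lambda u_2$ has a maximum equal to zero, so $c_n\lambda^qu_2^q\le Lu_1\le\lambda Lu_2\le c_n\lambda u_2^q$. This is impossible.
\end{proof}

\begin{lemma}\label{lem-rough}
Let $\Omega$ be open, $x\in\Omega$, $t>0$ and $B=B_{10t}(x)$. Let $u>0$ solve $Lu=c_nu^q$ in $\Omega\cap B$, and suppose that $[L]_t\le1/2$ there. Let $H$ be an $A$-Lipschitz function on $B$, $A\ge1$, such that $H(x)=t$ and $H(y)-y_n/2$ is nondecreasing in $y_n$. Then, with $C=C(n,A)$:
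\begin{itemize}
\item[(a)] if $\{H>0\}\subset\Omega$, then $u(x)\le Ct^{-m}$;
\item[(b)] if $\Omega\cap B\subset\{H>0\}$ and $u=+\infty$ on $\partial\Omega\cap B$, then $u(x)\ge C^{-1}t^{-m}$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, let $t=1$. Put $s=1/(2A)$.

In (a), $\overline{B_s(x)}\subset\Omega$. Since $mq=m+2$, the function $\varphi=(s^2-|y-x|^2)^{-m}$ satisfies $L\varphi\le C\varphi^q$. A large multiple of $\varphi$ is therefore a supersolution, and Lemma \ref{lem-comp} applies.

In (b), put $z=x-4e_n$. Then $H(z)\le-1$, so $B_s(z)$ misses $\Omega$. In $\Omega\cap B_5(z)$ the function $\varphi=|y-z|^{-\lambda}-5^{-\lambda}$ satisfies $0<\varphi\le s^{-\lambda}$ and
\[
L\varphi\ge\tfrac12|y-z|^{-\lambda-2}\big(\lambda(\lambda+2)-3n\lambda-5\lambda-25\big)\ge5^{-\lambda-2},
\]
if $\lambda=\lambda(n)$ is large. A small multiple of $\varphi$ is therefore a subsolution. It lies below $u$ by Lemma \ref{lem-comp}.
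\end{proof}

\subsection{The solution in an epigraph}
From here to the end of Section \ref{sec-lin}, $D=\{x_n>h(x')\}$ is an $M$-epigraph, $d=\dist(\cdot,\partial D)$ and $M_1=\sqrt{1+M^2}$. Thus $d\le|x_n-h(x')|\le M_1d$. Constants depend only on $n$ and $M$. We fix smooth domains $D_j\Subset D$ increasing to $D$, and use the pointwise quantity
\[
\|w\|=|w|+d|\nabla w|+d^2|\nabla^2w| .
\]
Given a positive solution $U$ of $\Delta U=c_nU^q$ in $D$, put $v=U^{-1/m}$ and
\[
\cL w=-v^2(\Delta w+2\nabla\log U\cdot\nabla w)+nw=-v^n\operatorname{div}(U^2\nabla w)+nw .
\]
Since $c_n(q-1)=n$, this is the linearized operator acting on relative variations:
\begin{equation}\label{eq-conj}
\cL(\psi/U)=U^{-1}\big(qc_n\psi-v^2\Delta\psi\big).
\end{equation}

\begin{prop}\label{prop-U}
There is a unique positive solution $U=u_D$ of $\Delta U=c_nU^q$ in $D$ with $U=+\infty$ on $\partial D$. It has the following properties.
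\begin{itemize}
\item[(a)] $C^{-1}d\le v\le Cd$, and $d^j|\nabla^jU|\le CU$ for $j\le3$.
\item[(b)] There is a positive $\chi\in C^\infty(D)$, tending to $+\infty$ at $\partial D$ and at infinity, with $\|\chi\|\le\cL\chi$.
\item[(c)] If $w\in C^2(D)$ is bounded above and $\cL w\le0$, then $w\le0$.
\item[(d)] Every positive solution of the equation in $D$ is at most $U$.
\item[(e)] $-\partial_nU\ge C^{-1}U/d$.
\end{itemize}
\end{prop}

\begin{proof}
The solutions of \cite{LN} in $D_j$ form a decreasing sequence. For each ball $B_s(z)$ disjoint from $D$, they lie above the solution $(2s/(|x-z|^2-s^2))^m$. Given $x\in D$, there is such a ball with $s$ and $|x-z|$ comparable to $d(x)$. Hence the limit is a positive solution which blows up on $\partial D$.

Let $U$ be any such solution. Lemma \ref{lem-rough} with $H=x_n-h(x')$, followed by interior estimates, gives (a).

For (b), fix $z\in\partial D$ and put $\chi=K+\log\big((1+|x-z|^2)/v\big)$. Since $v\le Cd\le C|x-z|$, the logarithm is bounded below and has the required limits. Also $d|\nabla\chi|+d^2|\nabla^2\chi|\le C$. Thus $\cL\chi\ge n\chi-C\ge\|\chi\|$ for large $K$.

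In (c), $w-\eps\chi$ attains its maximum for each $\eps>0$. This maximum is not positive, because $\cL(w-\eps\chi)<0$. Let $\eps\to0$.

If $U'$ is a positive solution in $D$, then $w=U'/U-1$ is bounded by Lemma \ref{lem-rough}(a). By convexity, $\cL w=nw-c_n((1+w)^q-1-w)\le0$. So (c) gives (d), and uniqueness follows.

By (d), $U(\cdot+te_n)\le U$ for $t>0$. Hence $\psi=-\partial_nU$ is a nonnegative solution of $v^2\Delta\psi=qc_n\psi$. Since $d(x+te_n)\ge\max\{d(x),t/M_1\}$, (a) yields a constant $K$ with $U(x+Kd(x)e_n)\le U(x)/2$. So $\psi\ge U(x)/(2Kd(x))$ somewhere on the segment from $x$ to $x+Kd(x)e_n$. The Harnack inequality along this segment gives (e).
\end{proof}

\section{Supersolutions of the linearized equation}\label{sec-lin}

Let $U=u_D$, fix $p\in D$, and set
\[
\rho(x)=\big(d(p)^2+|x-p|^2\big)^{1/2}.
\]
Note that $d\le2\rho$. The aim of this section is the following substitute for the eigenvalue bound of \cite{SW}.

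\begin{theorem}\label{thm-W}
There is $\mu=\mu(n,M)\in(\max\{1,m\},n)$ such that, for each $\gamma\in[1,\mu]$, some $W_\gamma\in C^\infty(D)$ satisfies
\[
W_\gamma\ge\rho^\gamma,\qquad\|W_\gamma\|\le C\rho^\gamma,\qquad\cL W_\gamma\ge C^{-1}\rho^\gamma .
\]
If $D$ is convex, every $\mu\in(\max\{1,m\},n)$ is allowed, with $C$ depending also on $\mu$.
\end{theorem}

The difficult case is $n=3$, and there we use the Green operator. (See \cite{An} for the potential theory of operators of this kind; we need none of it.) For $F\in C_c^\infty(D)$ with $0\le F\le1$, let $w_j$ solve $\cL w_j=F$ in $D_j$ with $w_j=0$ on $\partial D_j$. The $w_j$ increase to a solution $GF$ of $\cL(GF)=F$, and $0\le GF\le1/n$. Integrating by parts in $D_j$ and passing to the limit, we obtain, for two such functions,
\begin{equation}\label{eq-sym}
\int_DF\,G\zeta\;v^{-n}dx=\int_D\zeta\,GF\;v^{-n}dx .
\end{equation}

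\begin{lemma}\label{lem-decay}
There is $\delta=\delta(n,M)\in(0,1)$ such that, if $x_0\in D$ and $F$ as above is supported in $B_{d(x_0)/2}(x_0)$, then
\[
GF(y)\le C\Big(\frac{d(x_0)}{d(y)}\Big)^{1+\delta}\qquad\text{for all }y\in D.
\]
\end{lemma}

\begin{proof}
Place the origin at a boundary point nearest to $x_0$. Write $r=|x|\ge d(x)$ and $\theta=x_n/r$. By Proposition \ref{prop-U}(a),
\[
\cL r^{-1-\delta}=\big(n+O(d/r)\big)r^{-1-\delta}
\]
uniformly for $\delta\in(0,1)$. Fix $\tau>0$ such that this is positive where $d\le\tau r$. Put $\psi=-\partial_nU$ and $J=\psi/U$. By Proposition \ref{prop-U}, $C_0^{-1}\le dJ\le C_0$ and $|\nabla\log\psi|\le C/d$. With $K=2C_0/\tau$, and $\lambda>0$ to be chosen, define
\[
\phi=2-e^{-\lambda(1+\theta)},\qquad Z_1=J\phi\,r^{-\delta},\qquad Z_2=Kr^{-1-\delta},\qquad Z=\min\{Z_1,Z_2\}.
\]
Since $1\le\phi\le2$, the function $Z$ is comparable to $r^{-1-\delta}$. We choose $\lambda$ and $\delta$ so that
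\begin{equation}\label{eq-Z}
\cL Z_i>0\quad\text{at every point where }Z=Z_i,\qquad i=1,2.
\end{equation}

Where $Z_2\le Z_1$ we have $d\le\tau r$, so \eqref{eq-Z} holds for $i=2$. Where $Z_1\le Z_2$ we have $d\ge r/(C_0K)$. There $X=2\nabla\log\psi$ satisfies $|X|\le B/r$, with $B$ independent of $\lambda$ and $\delta$. By \eqref{eq-conj},
\[
\cL Z_1=-Jv^2(\Delta+X\cdot\nabla)(\phi r^{-\delta}).
\]
Using $r^2\Delta\theta=-(n-1)\theta$ and $r^2|\nabla\theta|^2=1-\theta^2$, we find
\begin{align*}
r^2(\Delta+X\cdot\nabla)\phi
&\le\lambda e^{-\lambda(1+\theta)}\big[-(n-1)\theta-\lambda(1-\theta^2)+B\sqrt{1-\theta^2}\,\big]\\
&\le\lambda e^{-\lambda(1+\theta)}\big[\tfrac14-(n-1)\theta-(\lambda-B^2)(1-\theta^2)\big].
\end{align*}
If $\theta\ge1/2$ and $\lambda\ge B^2$, the last bracket is at most $-3/4$. If $\theta\le1/2$, then $1-\theta^2\ge\min\{3/4,M_1^{-2}\}$, because $x_n>-M|x'|$ in $D$. So we can fix $\lambda$ such that the bracket is at most $-1/2$ in both cases. Then
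\[
r^{2+\delta}(\Delta+X\cdot\nabla)(\phi r^{-\delta})\le-\tfrac12\lambda e^{-2\lambda}+C\delta<0
\]
for small $\delta$. This proves \eqref{eq-Z}.

Choose $A=Cd(x_0)^{1+\delta}$ with $AZ\ge1/n$ on $\supp F$. Suppose that $w_j-AZ$ has a positive maximum on $\overline{D_j}$. It is attained at an interior point outside $\supp F$. Take $i$ with $Z=Z_i$ at that point. Then $w_j-AZ_i$ also has a positive maximum there, so $\cL(w_j-AZ_i)>0$. This contradicts $\cL w_j=0$ and \eqref{eq-Z}. Hence $GF\le AZ$, and the lemma follows from $r\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-W}]
By scaling we may assume $d(p)=1$, so that $\rho\ge1$. It suffices to treat $\gamma=\mu$. Indeed, $\cL(W^s)\ge sW^{s-1}\cL W$ for $W>0$ and $0<s\le1$, so we can take $W_\gamma=W_\mu^{\gamma/\mu}$.

Uniformly for $1\le\mu\le n$ we have $\cL\rho^\mu=(n+O(v/\rho))\rho^\mu$. Thus $\cL\rho^\mu\ge-C\rho^\mu$ in $D$, and there is $\tau>0$ such that $\cL\rho^\mu\ge\rho^\mu$ where $v\le\tau\rho$. We can therefore take $W_\mu=\rho^\mu+K\Theta$ with $K$ large, once we have a smooth $\Theta\ge0$ with
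\begin{equation}\label{eq-Theta}
\|\Theta\|\le C\rho^\mu,\qquad\cL\Theta\ge0,\qquad\cL\Theta\ge C^{-1}\rho^\mu\ \text{ where }v\ge\tau\rho .
\end{equation}

\emph{Case 1: $n\ge4$.} Let $\mu=m+s$ and $\Theta=\rho^s/U=v^m\rho^s$. By \eqref{eq-conj}, $\cL\Theta\ge(qc_n-Cs)\Theta$ for $0<s<1$. So \eqref{eq-Theta} holds for a small $s>0$.

\emph{Case 2: $D$ is convex.} Let $t$ be the distance to a supporting hyperplane at a boundary point nearest to $p$. Then $d\le t\le2\rho$. Proposition \ref{prop-U}(d), applied to $t^{-m}$, gives $v\le t$. Let $s=\mu-m\in(0,\frac{n+2}2)$ and $\Theta=t^s/U$. By \eqref{eq-conj},
\[
\cL\Theta=\Big(\frac{n(n+2)}4-s(s-1)\frac{v^2}{t^2}\Big)\Theta\ge C^{-1}\Theta ,
\]
and \eqref{eq-Theta} follows.

\emph{Case 3: $n=3$.} Let $\mu=1+\delta/2$, with $\delta$ from Lemma \ref{lem-decay}. For $j\ge0$, take a product $\zeta_j$ of fixed cutoff functions of $2^{-j}\rho$ and $2^{-j}v$ such that $0\le\zeta_j\le1$ and
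\[
\zeta_j=1\ \text{ on }\{\rho\le2^{j+1},\,v\ge\tau2^j\},\qquad\supp\zeta_j\subset\{\rho\le2^{j+2},\,v\ge\tau2^{j-1}\}.
\]
Then $d|\nabla\zeta_j|\le C$, and both $d$ and $\rho$ are comparable to $2^j$ on $\supp\zeta_j$. In particular $\int\zeta_jv^{-n}\le C$. We claim that
\begin{equation}\label{eq-growth}
G\zeta_j(x)\le C\min\big\{1,(2^{-j}d(x))^{1+\delta}\big\}.
\end{equation}
If $B_{d(x)}(x)$ meets $\supp\zeta_j$, then $d(x)\ge2^j/C$, and \eqref{eq-growth} follows from $G\zeta_j\le1/n$. Otherwise $G\zeta_j$ is a nonnegative solution of $\cL w=0$ in this ball. Take $F$ as in Lemma \ref{lem-decay}, with $x_0=x$ and $F=1$ on $B_{d(x)/4}(x)$. The Harnack inequality, \eqref{eq-sym} and Lemma \ref{lem-decay} give
\[
G\zeta_j(x)\le C\int F\,G\zeta_j\,v^{-n}=C\int\zeta_j\,GF\,v^{-n}\le C(2^{-j}d(x))^{1+\delta}.
\]
This proves \eqref{eq-growth}.

Now put $\Theta=\sum_{j\ge0}2^{j\mu}G\zeta_j$. Since $0<\mu<1+\delta$, \eqref{eq-growth} shows that the series converges locally uniformly and that $\Theta\le Cd^\mu$. The supports of the $\zeta_j$ have bounded overlap, so $\cL\Theta=\sum_j2^{j\mu}\zeta_j$ satisfies $|\cL\Theta|+d|\nabla\cL\Theta|\le Cd^\mu$. Interior Schauder estimates give $\|\Theta\|\le Cd^\mu\le C\rho^\mu$. Finally, if $v\ge\tau\rho$ and $2^j\le\rho<2^{j+1}$, then $\cL\Theta\ge2^{j\mu}\ge(\rho/2)^\mu$. So \eqref{eq-Theta} holds.
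\end{proof}

\section{Solutions in perturbed epigraphs}\label{sec-pert}

We first turn supersolutions of $\cL$ into barriers for the nonlinear equation. The function $w$ below need not be small. Because of this, the rough bounds of Lemma \ref{lem-rough} will suffice as boundary data.

\begin{lemma}\label{lem-barrier}
For each $A\ge1$ there is $\sigma=\sigma(n,M,A)\in(0,1/2)$ with the following property. Let $\Psi$ and $w>0$ be $C^2$ near $y\in D$, and put $\widetilde U=U(1+\Psi)$. Suppose that, at $y$,
\[
[L]_{d(y)}+\|\Psi\|\le\sigma,\qquad\|w\|\le A\cL w,\qquad|L\widetilde U-c_n\widetilde U^q|\le\sigma\min\{1,w\}\,\widetilde U^q .
\]
Then, at $y$, $\widetilde U(1+w)$ is a supersolution and $\widetilde U(1+w)^{-m/2}$ is a subsolution.
\end{lemma}

\begin{proof}
Put $E=\widetilde U^{-q}L\widetilde U-c_n$, so that $|E|\le2\sigma w/(1+w)$, and
\[
\mathcal A\varphi=\widetilde U^{1-q}\big(a_{ij}\partial_{ij}\varphi+(b_j+2a_{ij}\partial_i\log\widetilde U)\partial_j\varphi\big).
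\]
For $\varphi>0$,
\begin{equation}\label{eq-N}
\widetilde U^{-q}\big[L(\widetilde U\varphi)-c_n(\widetilde U\varphi)^q\big]=\mathcal A\varphi+E\varphi+c_n(\varphi-\varphi^q).
\end{equation}
By Proposition \ref{prop-U}(a), for small $\sigma$,
\[
\mathcal Aw\le nw-\cL w+C\sigma\|w\|\le nw-\tfrac12\cL w\le\Big(n-\frac1{2A}\Big)w .
\]
We also require $\sigma\le1/(16A)$. For $\varphi=1+w$ we have $c_n(\varphi-\varphi^q)\le-nw$, so \eqref{eq-N} is at most $-w/(2A)+2\sigma w\le0$.

Next let $\varphi=(1+w)^{-m/2}$. This is a convex decreasing function of $w$, and $\varphi^{q-1}=(1+w)^{-1}$. As $c_n=nm/2$, \eqref{eq-N} is at least
\[
\frac{\varphi w}{1+w}\Big[-\frac m2\Big(n-\frac1{2A}\Big)-2\sigma+\frac{nm}2\Big]=\frac{\varphi w}{1+w}\Big[\frac m{4A}-2\sigma\Big]\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
Take $\mu$ from Theorem \ref{thm-W}. The statement is invariant under similarities, so let $p=0$, $d(p)=1$ and $D=\{x_n>h(x')\}$. Then
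\[
R\ge\eps^{-1/\mu},\qquad\beta(s)\le\eps s^\mu\quad\text{for }1\le s\le R .
\]
Let $N=40M_1$. Let $\kappa\le(2N)^{-\mu}$ be a small positive constant, to be fixed in terms of $n$ and $M$. Set $\eps_0=\kappa$, $R_1=(\kappa/\eps)^{1/\mu}\ge1$ and $B=B_{NR_1}$. In $B$ we have $\rho\le2NR_1\le R$ and $\eps\rho^\mu\le C\kappa$. Until $\kappa$ is fixed, constants $C$ do not depend on it.

\emph{Step 1: moving the boundary.} Put $\eta=2M_1\eps\rho^{1+\mu}$. For small $\kappa$,
\begin{equation}\label{eq-eta}
\eta/\rho+|\nabla\eta|+\rho|\nabla^2\eta|\le C\eps\rho^\mu\le\tfrac14\qquad\text{in }B.
\end{equation}
Define
\[
\Phi_\pm(x)=x\mp\eta(x)e_n,\qquad H_\pm(x)=x_n-h(x')\mp\eta(x).
\]
Then $H_\pm(x)>0$ exactly when $\Phi_\pm(x)\in D$, and in that case $H_\pm/(d\circ\Phi_\pm)\in[1,M_1]$. Also $\frac34\rho\le\rho\circ\Phi_\pm\le\frac54\rho$ in $B$. The bound on $\beta(s)$ with $s=\rho(x)$ shows that $|x_n-h(x')|\le\eta(x)/2$ for $x\in(\Omega\triangle D)\cap B$. Consequently
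\begin{equation}\label{eq-incl}
\{H_+\ge0\}\cap B\subset\Omega,\qquad\overline\Omega\cap B\subset\{H_->0\}.
\end{equation}
As $H_+(0)\ge3/4$, we have $0\in\Omega$.

\emph{Step 2: the barriers.} Let $w=K\eps W_\mu$, with $K\ge1$ to be chosen. Then $\|w\|\le A\cL w$ with $A=A(n,M)$. Let $\sigma$ be the corresponding constant of Lemma \ref{lem-barrier}.

Fix $x\in\Omega\cap B$ with $y=\Phi_\pm(x)\in D$. By the chain rule, $L(\varphi\circ\Phi_\pm)(x)=\widetilde L\varphi(y)$ for all $\varphi$, where $\widetilde L$ has the coefficients
\[
\widetilde a=D\Phi_\pm\,a\,D\Phi_\pm^T,\qquad\widetilde b=D\Phi_\pm\,b+a_{ij}\partial_{ij}\Phi_\pm,\qquad\widetilde c=c,
\]
evaluated at $x$. By \eqref{eq-eta} and the bound on $\beta$, we have $[\widetilde L]_{\rho(x)}\le C\eps\rho(x)^\mu$. Since $d(y)\le3\rho(x)$, Proposition \ref{prop-U}(a) gives, at $y$,
\[
[\widetilde L]_{d(y)}+U^{-q}|\widetilde LU-c_nU^q|\le C\eps\rho(y)^\mu\le C\min\{\kappa,w/K\}.
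\]
Now fix $\kappa$ so that also $C\kappa\le\sigma$, and require $K\ge C/\sigma$. By Lemma \ref{lem-barrier} with $\Psi=0$,
\[
u^+=\big(U(1+w)\big)\circ\Phi_+,\qquad u^-=\big(U(1+w)^{-m/2}\big)\circ\Phi_-
\]
are a supersolution for $L$ in $\{H_+>0\}\cap B$ and a subsolution for $L$ in $\Omega\cap B$, respectively.

\emph{Step 3: comparison.} Let $x\in\Omega\cap\partial B_{R_1}$ and $t=H_\pm(x)>0$. Then $t\le M_1(1+R_1+\eta(x))\le3M_1R_1$. Hence $B_{10t}(x)\subset B$, and $[L]_t\le\beta(NR_1)\le1/2$ in $\Omega\cap B$. By \eqref{eq-eta} and \eqref{eq-incl}, Lemma \ref{lem-rough} applies with $H=H_\pm$. It gives
\begin{align*}
u&\le C\,U\circ\Phi_+&&\text{on }\{H_+>0\}\cap\partial B_{R_1},\\
u&\ge C^{-1}U\circ\Phi_-&&\text{on }\Omega\cap\partial B_{R_1}.
\end{align*}
On these sets $w\circ\Phi_\pm\ge(3/4)^\mu K\kappa$. So we can fix $K=K(n,M)$ such that $u\le u^+$ on the first set and $u^-\le u$ on the second.

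By \eqref{eq-incl}, $u$ is finite on $\{H_+=0\}\cap\overline{B_{R_1}}$, where $u^+$ blows up. Likewise $u^-$ is finite on $\partial\Omega\cap\overline{B_{R_1}}$, where $u$ blows up. Lemma \ref{lem-comp}, applied in $\{H_+>0\}\cap B_{R_1}$ and in $\Omega\cap B_{R_1}$, yields
\[
u^-(0)\le u(0)\le u^+(0).
\]
Finally, $|\Phi_\pm(0)|=2M_1\eps\le1/4$. In $\overline{B_{1/4}}$ we have $|\nabla\log U|\le C$ and $w\le C\eps$. Hence $u^\pm(0)=U(0)(1+O(\eps))$.
\end{proof}

We turn to the second term. Here the boundary does not move, and we use Lemma \ref{lem-barrier} with $\Psi\ne0$.

\begin{proof}[Proof of Theorem \ref{thm-second}]
Constants now depend on $n$, $g$, $T$ and $V$, but not on $x$. Fix $x\in\Omega$ near $0$, and use the coordinates
\[
\xi=DT(x)^{-1}(Ty-Tx),
\]
written in a $g_x$-orthonormal basis. By the observation at the start of Section \ref{sec-pre}, $D=D_x$ is an $M'$-epigraph with $M'$ independent of $x$. We choose the basis so that $D=\{\xi_n>h(\xi')\}$. The point $x$ becomes $p=0\in D$, and $d(p)\le Cd_g(x,\partial\Omega)$.

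For a fixed $s_0>0$, the function $u$ solves $Lu=c_nu^q$ in $D\cap B_{s_0}$ and blows up on $\partial D\cap B_{s_0}$. Here $a_{ij}=g(\nabla_g\xi_i,\nabla_g\xi_j)$ is bounded in $C^{1,\alpha}$, $b_i=\Delta_g\xi_i$ is bounded in $C^{0,\alpha}$, $c$ is bounded, and $a_{ij}(0)=\delta_{ij}$. Set
\[
L_1=\partial_la_{ij}(0)\,\xi_l\,\partial_{ij}+b_i(0)\partial_i .
\]
With $U=u_D$, we define $\Psi=\Psi_x$ by
\begin{equation}\label{eq-Psi}
\cL\Psi=U^{-q}L_1U\quad\text{in }D,\qquad\sup_D|\Psi|/\rho<\infty .
\end{equation}
By Proposition \ref{prop-U}(a), the right side $F$ satisfies $|F|+d|\nabla F|\le C\rho$. The solutions in $D_j$ with zero boundary values are therefore bounded in absolute value by $CW_1$. A subsequence converges to a solution of \eqref{eq-Psi}, and interior estimates give
\[
\|\Psi\|\le C\rho .
\]
In particular $|\Psi(0)|\le Cd(p)$. If $w$ is the difference of two solutions, then $\pm w-\eps W_\mu$ is bounded above for each $\eps>0$, because $\mu>1$. So $w=0$ by Proposition \ref{prop-U}(c).

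Put $\widetilde U=U(1+\Psi)$. By \eqref{eq-conj}, $\Delta(U\Psi)=qc_nU^q\Psi-L_1U$. Hence, where $\rho$ is small,
\begin{align*}
L\widetilde U-c_n\widetilde U^q
&=(L-\Delta-L_1)U+(L-\Delta)(U\Psi)-c_nU^q\big((1+\Psi)^q-1-q\Psi\big)\\
&=O(\rho^{1+\alpha})\,U^q .
\end{align*}
Let $\gamma=\min\{1+\alpha,\mu\}$. If $n\ge6$ or $V$ is convex, Theorem \ref{thm-W} allows $\mu>2$, and then $\gamma=1+\alpha$. For $\eps>0$ put $w=KW_\gamma+\eps\chi$, with $\chi$ from Proposition \ref{prop-U}(b). Then $w\ge K\rho^\gamma$, and $\|w\|\le A\cL w$ with $A$ independent of $K$ and $\eps$.

Fix a small $s>0$, and take $x$ so close to $0$ that $d(p)\le s$. For large $K$, the hypotheses of Lemma \ref{lem-barrier} hold throughout $D\cap B_s$. Lemma \ref{lem-rough} with $H=\xi_n-h(\xi')$ gives $C^{-1}\le u/\widetilde U\le C$ in $D\cap\overline{B_s}$. Moreover $w\to\infty$ on $\partial D$, and $w\ge Ks^\gamma$ on $D\cap\partial B_s$. After increasing $K$, Lemma \ref{lem-comp} gives
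\[
(1+w)^{-m/2}\le u/\widetilde U\le1+w\qquad\text{in }D\cap B_s .
\]
Let $\eps\to0$ and evaluate at $p$, where $W_\gamma\le Cd(p)^\gamma$.
\end{proof}

\section{Domains bounded by $C^{1,\alpha}$ hypersurfaces}\label{sec-main}

It remains to combine Proposition \ref{prop-poly} with Theorem \ref{thm-stab}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $r\le r_2$ be small, $x\in\Omega\cap B_r$, and take $\cI_x$ and $\ell$ from Proposition \ref{prop-poly}. By Lemma \ref{lem-face}(a) and \eqref{eq-level}, $D=P_x$ is an $M'$-epigraph in $(\R^n,g_x)$, and $d=\dist(\cdot,\partial P_x)$ is comparable to $|\ell|$. The constants in these two statements do not depend on $x$ or $k$.

For small $t>0$ we have $x-te_n\in\Omega$. So \eqref{eq-sandwich} gives
\[
\ell(0)\ge\ell(-te_n)+c_0t\ge c_0t-C_2t^{1+\alpha}>0,
\]
that is, $0\in P_x$. Let $x+\xi$ be a point of $\partial\Omega$ nearest to $x$ in the Euclidean distance. Then $0<|\xi|\le|x|$, and \eqref{eq-sandwich} gives $\ell(0)\le2|\xi|+C_2|\xi|^{1+\alpha}$. Thus
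\begin{equation}\label{eq-d0}
d(0)\le Cd_g(x,\partial\Omega).
\end{equation}

Apply Theorem \ref{thm-stab} to $u(x+\cdot)$ in $\Omega-x$, in linear $g_x$-orthonormal coordinates, with $p=0$ and $R=r_2/2$. The operator on the left side of \eqref{eq-Y} has $a(0)=\mathrm{Id}$, so $[L]_s\le Cs$ in $B_s$. By \eqref{eq-sandwich}, every $\xi\in\big((\Omega-x)\triangle P_x\big)\cap B_R$ satisfies $|\ell(\xi)|\le C_2|\xi|^{1+\alpha}$. Hence $\beta(s)\le Cs^\alpha$ for $s\le R$. Since $\mu>1\ge\alpha$,
\[
\eps\le Cd(0)^\mu+C\sup_{s\ge d(0)}d(0)^\mu s^{\alpha-\mu}\le Cd(0)^\alpha .
\]
For small $r$, \eqref{eq-d0} ensures $d(0)\le R$ and $\eps\le\eps_0$. Theorem \ref{thm-stab} and \eqref{eq-d0} give \eqref{eq-main}. The number $k$ enters only through $r_2$ and $C_2$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-frozen}]
Let $\ell^0$ be formed like $\ell$ from the functions $d_i(x)+\nu_i(0)\cdot\xi$. Then $P_x^0=\{\ell^0>0\}$ is a Lipschitz epigraph with a uniform constant, and $\ell^0(0)=\ell(0)>0$. By Lemma \ref{lem-face}(a), $|\ell-\ell^0|\le C_1|x|^\alpha|\xi|$. Apply Theorem \ref{thm-stab} to $u_{P_x}$, with $L=g^{ij}(x)\partial_{ij}$, $D=P_x^0$ and $p=0$. By \eqref{eq-level}, $\beta(s)\le C|x|^\alpha$ for all $s$. Letting $R\to\infty$, we obtain
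\[
\big|u_{P_x}(0)/u_{P_x^0}(0)-1\big|\le C|x|^\alpha .
\]
Together with \eqref{eq-main}, this is the asserted estimate.

If the normals are independent, use the pattern of Lemma \ref{lem-indep}. The point $T_gx$ satisfies $\nu_i(0)\cdot T_gx=d_i(x)$ for all $i$. Hence $P_x^0=V_0-T_gx$, and $u_{P_x^0}(0)=u_{V_0}(T_gx)$.
\end{proof}

\begin{remark}\label{rmk-sharp}
The exponent in \eqref{eq-main} cannot be raised, even for $k=1$ and the flat metric, where $u_{P_x}(0)=d(x)^{-m}$. Let $\Omega=\{x_n>\min(|x'|^{1+\alpha},|x'|)\}$ and $u=u_\Omega$. For small $t>0$, the function $u_t(y)=t^mu(ty)$ is the solution in $t^{-1}\Omega$. This set lies in both half-spaces $\{y_n>0\}$ and $\{y_n>t^\alpha(y_1-1)\}$. Proposition \ref{prop-U}(d) gives
\[
u_t\ge y_n^{-m},\qquad u_t(2e_1+e_n)\ge(1-t^\alpha)^{-m}.
\]
Near the segment from $e_n$ to $2e_1+e_n$, the difference $u_t-y_n^{-m}\ge0$ solves a linear equation with uniformly bounded coefficients. By the Harnack inequality, $u_t(e_n)\ge1+t^\alpha/C$. The boundary of $t^{-1}\Omega$ satisfies $y_n\le t^\alpha|y'|$ for $|y'|\le1$, so $t(1+t^{2\alpha})^{-1/2}\le d(te_n)\le t$. Therefore $d^mu-1\ge d^\alpha/(2C)$ at $te_n$ for small $t$.
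\end{remark}

\begin{remark}\label{rmk-Psi}
Let the faces be $C^{2,\alpha}$ with independent normals. Then the $d_i$ are $C^{2,\alpha}$ near $0$, and Theorem \ref{thm-second} applies to $T=T_g$. From $\nu_i(0)\cdot T_g=d_i$ we get $D_x=P_x$, and $d_i=\ell_i(\xi)$ in the coordinates of its proof. By uniqueness, $U=\mathsf F(\ell_1,\dots,\ell_k)$ for a function $\mathsf F$. Expanding $\Delta_g\mathsf F(d_1,\dots,d_k)$ at $x$ gives
\[
L_1U=\sum_i\Delta_gd_i(x)\,\partial_i\mathsf F+2\sum_{i,j}\nabla_g^2d_i(x)\big(\xi,\nu_j(x)\big)\,\partial_{ij}\mathsf F .
\]
For $k=1$ we have $U=\ell_1^{-m}$ and $\cL\ell_1=2(n-1)\ell_1$, and the second sum vanishes. So $\Psi_x(0)=-\frac{n-2}{4(n-1)}d_1(x)\Delta_gd_1(x)$, in agreement with \eqref{eq-smooth}.
\end{remark}

\end{document}
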